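\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\vfi}{\varphi}
\newcommand{\vep}{\varepsilon}
\newcommand{\tz}{\tilde z}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of long-time contractivity for\\
kinetic Kolmogorov--Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Forcillo and Porretta on the exponential
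contractivity, in weighted total variation, of kinetic Fokker--Planck equations whose
transport field is Lipschitz and strongly monotone in the velocity. An explicit feedback
makes two trajectories of the underlying diffusion meet at time one, at the price of a
bounded drift. By Girsanov's theorem any two transition probabilities overlap, and the
Lyapunov function turns this overlap into a contraction. No smoothing estimate is involved.
The constants are explicit, and three auxiliary conditions on the Lyapunov function are
removed.
\end{abstract}

\tableofcontents

\section{Introduction}

We study how fast two solutions of
\begin{equation}\label{KFP}
\begin{cases}
\partial_t m-\Delta_v m+\dive_y(H(v,y)\,m)=\dive_v(B(v,y)\,m), & t>0,\ (v,y)\in\R^{2d},\\
m(0)=m_0, &
\end{cases}
\end{equation}
approach each other as $t\to\infty$. The fields $B,H:\R^{2d}\to\R^d$ are Lipschitz, and
$D_vH$ is uniformly positive definite. For $H(v,y)=v$ this is the Kolmogorov equation for a
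particle with position $y$ and velocity $v$. Noise acts on the velocity alone, and it
reaches the position only through $H$.

For $H=v$ and confining $B$, exponential convergence is classical. It can be obtained from
spectral theory and hypocoercivity \cite{HN,Vi,DMS}, from Harris' theorem \cite{Wu,MSH}, or,
in Wasserstein distance, from a mixture of reflection and synchronous couplings \cite{EGZ}.
Forcillo and Porretta \cite{FP} proved contractivity in weighted total variation for the
general equation \eqref{KFP}. Their proof has two parts, both concerning the adjoint
equation. The first is the decay of a weighted oscillation seminorm, obtained by doubling
variables for viscosity solutions. The second is a hypocoercive gradient bound, obtained by
Bernstein's method. Porretta and Redaelli \cite{PR} have since treated H\"ormander conditions
of any order and nonlocal diffusions, again by combining oscillation decay with short-time
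smoothing, both proved by doubling variables.

Our purpose is to show that, for \eqref{KFP}, both parts can be replaced by one estimate for
an ordinary differential equation. We prove the following statement, which contains
\cite[Theorem~1.1]{FP}.

\begin{theorem}\label{main}
Let $B,H$ satisfy \eqref{Blip}--\eqref{Hmon}, and let $\vfi$ be a Lyapunov function
(Definition~\ref{def-lyap}, with $\kappa=0$). There are $\omega,K>0$ with the following
property. If $m_{01},m_{02}$ are probability measures which integrate $\vfi$, and $m_1,m_2$
are the solutions of \eqref{KFP} starting from them, then
\[
\|m_1(t)-m_2(t)\|_{TV_\vfi}\le K e^{-\omega t}\,\|m_{01}-m_{02}\|_{TV_\vfi}
\qquad\forall\,t\ge0 .
\]
\end{theorem}

The hypotheses are weaker than in \cite{FP}. There, the initial data have finite first
moments, and the Lyapunov function is also required to satisfy, for some $k>0$ and all
$z,\tz\in\R^{2d}$,
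\begin{equation}\label{extra}
\begin{gathered}
|\nabla_v\vfi(z)-\nabla_v\vfi(\tz)|\le k\,[\vfi(z)+\vfi(\tz)]\,|z-\tz|,\qquad
\cL[\vfi^2]\ge -k,\\
\int_0^1\vfi(rz+(1-r)\tz)\,dr\le k\,[\vfi(z)+\vfi(\tz)],
\end{gathered}
\end{equation}
where $\cL$ is the operator \eqref{L}. We use none of these conditions. The versions with an
additional diffusion in $y$ and with signed data \cite[Theorems~5.2 and~5.3]{FP} come out of
the same proof, see Theorem~\ref{general}.

The idea is to steer one trajectory of the diffusion onto another. Let $p$ and $q$ be the
differences of their velocities and of their positions. A drift in the velocity equation lets
us prescribe $p$, and we take
\begin{equation}\label{feedback}
p=(1-t)\,w-\frac{a}{1-t}\,q ,
\end{equation}
where $a$ is a large constant and the vector $w$ matches the initial data. The monotonicity
of $H$ forces $q=O((1-t)^2)$. Hence the trajectories meet at $t=1$ and $\dot p$ stays bounded,
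so that Girsanov's theorem removes the added drift. It follows that two transition
probabilities overlap by an amount depending only on the distance between the starting
points. This is all that Harris' argument needs.

Most of the ingredients have a history. Coupling by change of measure goes back to Arnaudon,
Thalmaier and Wang \cite{ATW}. Guillin and Wang \cite{GW} applied it to kinetic equations with
$H$ linear in $v$ (see also \cite{BCS}), and in that case the overlap already follows from
their Harnack inequality. Drifts whose gain blows up at the final time appear in \cite{Wa}
and, for $H=v$, in \cite{ACZ,HaN}; in control theory they are used together with a rescaling
of the state \cite{SWHK}. The fact that $q$ contracts when $p$ is a large negative multiple of
$q$ is exploited in \cite{EGZ} and in the proof of \cite[Theorem~3.2]{FP}. Our last step is
the proof of Harris' theorem by Hairer and Mattingly \cite{HM}, with the two-point smallness
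condition of \cite{HMS}, written for measures as in \cite{CM}. We give it in full.

What we add is the steering for a nonlinear and merely Lipschitz $H$, in Lemma~\ref{steer}.
Wang and Zhang \cite{WZ} pointed out the difficulty of constructing such couplings for
nonlinear $H$. They used Malliavin calculus instead, obtaining gradient bounds for $H\in C^2$,
and Harnack inequalities when $DH$ is constant. An overlap can also be read from the density
bounds of Delarue and Menozzi \cite{DM}, but these lie much deeper and assume that $D_vH$ is
H\"older continuous in $v$. Unlike the proofs in \cite{FP,PR}, ours is probabilistic. It
relies only on textbook facts about stochastic equations with Lipschitz coefficients. It
bypasses the Wasserstein and gradient estimates of \cite{FP}, which we do not reprove.

Section~\ref{setting} contains the assumptions and the standard facts that we use. The overlap
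is proved in Section~\ref{coupling}, and Theorem~\ref{main} in Section~\ref{decay}, which ends
with an example. For completeness, the Appendix checks that weak solutions are given by the
diffusion.

\section{Setting of the problem}\label{setting}

\subsection{Notation}

Points of $\R^{2d}$ are written $z=(v,y)$, and $\wedge$, $\vee$ stand for minimum and maximum.
We write $\cM(\R^{2d})$ for the finite signed Borel measures. Given
$\mu=\mu^+-\mu^-\in\cM(\R^{2d})$ and a continuous weight $\psi\ge1$, we set
\[
\|\mu\|_{TV_\psi}:=\int\psi\,d|\mu|
=\sup\Big\{\int f\,d\mu:\ f\text{ bounded and Borel},\ |f|\le\psi\Big\}.
\]
For $\psi=1$ this is $\|\mu\|_{TV}$. In this normalization, two mutually singular probability
measures are at distance $2$.

\subsection{Assumptions and representation of solutions}

As in \cite{FP}, we allow a diffusion in $y$ with coefficient $\kappa\ge0$, and consider
\begin{equation}\label{FPk}
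\partial_t m-\Delta_v m-\kappa\Delta_y m+\dive_y(Hm)=\dive_v(Bm),\qquad m(0)=m_0 .
\end{equation}
The equation reads $\partial_tm+\cL^*m=0$, where
\begin{equation}\label{L}
\cL[u]:=-\Delta_vu-\kappa\Delta_yu-H\cdot\nabla_yu+B\cdot\nabla_vu .
\end{equation}
Throughout the paper we assume that there are $\ell_B,\ell_H,\gamma>0$ such that, for all
$v,y,\tilde v,\tilde y\in\R^d$,
\begin{align}
|B(v,y)-B(\tilde v,\tilde y)|&\le\ell_B\,(|v-\tilde v|+|y-\tilde y|),\label{Blip}\\
|H(v,y)-H(\tilde v,\tilde y)|&\le\ell_H\,(|v-\tilde v|+|y-\tilde y|),\label{Hlip}\\
\big(H(v,y)-H(\tilde v,y)\big)\cdot(v-\tilde v)&\ge\gamma\,|v-\tilde v|^2.\label{Hmon}
\end{align}
Condition \eqref{Hmon} is the integrated form of $D_vH\ge\gamma I_d$. The matrix $D_vH$ need
not be symmetric or continuous.

\begin{definition}\label{def-lyap}
A function $\vfi\in C^2(\R^{2d})$ is a \emph{Lyapunov function} if $\vfi\ge1$,
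$\vfi(z)\to\infty$ as $|z|\to\infty$, and
$\liminf_{|z|\to\infty}\cL[\vfi]/\vfi\ge\omega_0$ for some $\omega_0>0$.
\end{definition}

Put $\lambda:=\omega_0/2$. The continuous function $\cL[\vfi]-\lambda\vfi$ is positive outside
a compact set, so there is $b\ge\min\vfi$ such that
\begin{equation}\label{lyap}
\cL[\vfi]\ge\lambda(\vfi-b)\qquad\text{in }\R^{2d}.
\end{equation}

\begin{definition}\label{def-weak}
A curve $m:[0,T]\to\cM(\R^{2d})$, continuous in duality with $C_b(\R^{2d})$, is a
\emph{(weak) solution} of \eqref{FPk} on $[0,T]$ if
\[
\int_0^T\!\!\int\big(-\partial_t\zeta+\cL[\zeta]\big)\,dm(t)\,dt=\int\zeta(0,\cdot)\,dm_0
\qquad\forall\,\zeta\in C^{1,2}_c([0,T)\times\R^{2d}).
\]
A solution on $[0,\infty)$ is a solution on every $[0,T]$.
\end{definition}

The operator $-\cL$ generates the diffusion $Z=(V,Y)$ given by
\begin{equation}\label{SDE}
dV_t=-B(Z_t)\,dt+\sqrt2\,dW_t,\qquad dY_t=H(Z_t)\,dt+\sqrt{2\kappa}\,dW'_t ,
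\end{equation}
where $(W,W')$ is a Brownian motion in $\R^{2d}$. Since the coefficients are Lipschitz,
\eqref{SDE} has a global strong solution from every starting point $z$, which is unique in law
and Markov \cite[Chapter~5]{KS}. We denote by $P_t(z,\cdot)$ the law of $Z_t$ when $Z_0=z$,
and we set $P_tf(z):=\E f(Z_t)$ and $\mu P_t:=\int P_t(z,\cdot)\,d\mu(z)$.

We use Girsanov's theorem only for bounded drifts \cite[Section~3.5]{KS}: \emph{if $h$ is a
bounded progressively measurable process with values in $\R^d$, then}
\begin{equation}\label{R}
R:=\exp\Big(-\int_0^1h_t\cdot dW_t-\frac12\int_0^1|h_t|^2\,dt\Big)
\end{equation}
\emph{has expectation one, and $\big(W_t+\int_0^th_r\,dr,\,W'_t\big)_{t\le1}$ is a Brownian
motion under the probability $R\,d\PP$.}

The following representation is standard and does not involve \eqref{Hmon}. Its proof is in
the Appendix.

\begin{proposition}\label{repr}
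For every $m_0\in\cM(\R^{2d})$, the unique solution of \eqref{FPk} is $m(t)=m_0P_t$.
\end{proposition}

\section{Short-time coupling estimates}\label{coupling}

\subsection{Steering one trajectory onto another}

The next lemma is deterministic. It is the only place where \eqref{Hmon} is used.

\begin{lemma}\label{steer}
Let $(V,Y):[0,1]\to\R^{2d}$ be continuous and let $(p_0,q_0)\in\R^{2d}$. There is a continuous
curve $(p,q):[0,1]\to\R^{2d}$, of class $C^1$ on $[0,1)$, which goes from $(p_0,q_0)$ to
$(0,0)$ and satisfies on $[0,1)$
\begin{gather}
\dot q=H(V+p,Y+q)-H(V,Y),\label{ode}\\
|\dot p|+|p|+|q|\le c\,|(p_0,q_0)| ,\label{cost}
\end{gather}
where $c$ depends only on $\gamma$ and $\ell_H$. If $(V,Y)$ is an adapted process, then so is
$(p,q)$.
\end{lemma}

\begin{proof}
Set
\[
s:=1-t,\qquad a:=\frac{2+2\ell_H}{\gamma},\qquad w:=p_0+aq_0,\qquad p:=sw-\frac as\,q .
\]
With this $p$, \eqref{ode} is an equation for $q$ alone. Its right-hand side is Lipschitz in
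$q$, uniformly on compact subintervals of $[0,1)$. Let $q$ be the solution on $[0,1)$ with
$q(0)=q_0$; then $p(0)=p_0$. Being the limit of Picard iterates, $q$ is adapted if $(V,Y)$ is.

Write $q=s^2x$, so that $p=sw-asx$ and $s\dot x=2x+\dot q/s$. In \eqref{ode} we add and
subtract $H(V-asx,Y)$. By \eqref{Hmon} and \eqref{Hlip},
\[
x\cdot\dot q\le-\gamma as\,|x|^2+\ell_H\,s\,(|w|+|x|)\,|x| ,
\]
and therefore, by the choice of $a$,
\[
s\,x\cdot\dot x\le\ell_H\,|x|\,(|w|-|x|).
\]
Thus $|x|$ decreases whenever it exceeds $|w|$, and so $|x|\le M:=|q_0|\vee|w|$. This gives
\[
|q|\le Ms^2,\qquad |p|\le(1+a)Ms,\qquad |\dot q|\le\ell_H(|p|+|q|)\le\ell_H(2+a)Ms .
\]
In particular $(p,q)\to(0,0)$ as $t\to1$. Finally, $\dot p=-w-aq/s^2-a\dot q/s$ is bounded by
$\big(1+a+a\ell_H(2+a)\big)M$. Since $M\le(1+a)|(p_0,q_0)|$, we obtain \eqref{cost}.
\end{proof}

\begin{remark}
When $H=v$, one can take for $q$ a polynomial in $t$ and set $p=\dot q$, as in \cite{GW}. For
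nonlinear $H$, prescribing $q$ and solving \eqref{ode} for $p$ makes $p$ a function of the
nondifferentiable path $V$, and then $\dot p$ need not exist. This is why we prescribe $p$ in
terms of $q$ through \eqref{feedback}. In this way neither $V$ nor $H$ is ever differentiated.
\end{remark}

\subsection{Overlap of the transition probabilities}

\begin{proposition}\label{overlap}
There is $C>0$, depending only on $\gamma,\ell_H,\ell_B$, such that
\[
\|P_1(z,\cdot)-P_1(\tz,\cdot)\|_{TV}\le2-e^{-C|z-\tz|^2}\qquad\forall\,z,\tz\in\R^{2d}.
\]
\end{proposition}

\begin{proof}
Let $Z$ solve \eqref{SDE} with $Z_0=z$. Apply Lemma~\ref{steer} to its paths, with
$(p_0,q_0)=\tz-z$, and set
\[
\tilde Z:=Z+(p,q),\qquad h:=\frac1{\sqrt2}\big(\dot p+B(\tilde Z)-B(Z)\big).
\]
Then $\tilde Z_0=\tz$ and $\tilde Z_1=Z_1$. By \eqref{ode} and the definition of $h$, the
process $\tilde Z=(\tilde V,\tilde Y)$ satisfies
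\[
d\tilde V_t=-B(\tilde Z_t)\,dt+\sqrt2\,(dW_t+h_t\,dt),\qquad
d\tilde Y_t=H(\tilde Z_t)\,dt+\sqrt{2\kappa}\,dW'_t .
\]
By \eqref{cost} and \eqref{Blip}, $|h|\le N:=c\,(1+\ell_B)|z-\tz|$. Let $R$ be given by
\eqref{R}. Under $R\,d\PP$, the process $\tilde Z$ is a solution of \eqref{SDE} starting from
$\tz$. Hence, for every bounded Borel $f$,
\[
P_1f(z)=\E[f(Z_1)],\qquad P_1f(\tz)=\E[R\,f(\tilde Z_1)]=\E[R\,f(Z_1)],
\]
and consequently
\[
\|P_1(z,\cdot)-P_1(\tz,\cdot)\|_{TV}\le\E|1-R|=2-2\,\E[R\wedge1].
\]
It\^o's isometry gives $\E|\log R|\le N+\frac12N^2\le\frac12+N^2$. By Jensen's inequality,
\[
\E[R\wedge1]\ge\E\,e^{-|\log R|}\ge e^{-\frac12-N^2}\ge\tfrac12\,e^{-N^2}.
\]
The statement follows with $C=c^2(1+\ell_B)^2$.
\end{proof}

The last step is a variant of the Bretagnolle--Huber inequality \cite{BH}.

\section{Long-time decay}\label{decay}

Let $\vfi$ be a Lyapunov function. By It\^o's formula and \eqref{lyap},
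$e^{\lambda t}(\vfi(Z_t)-b)$ is a local supermartingale. It is bounded below on bounded time
intervals, so Fatou's lemma yields
\begin{equation}\label{drift}
P_t\vfi\le e^{-\lambda t}\vfi+b\qquad\forall\,t\ge0 .
\end{equation}
With $C$ as in Proposition~\ref{overlap}, we define
\begin{equation}\label{constants}
\delta:=\frac{1-e^{-\lambda}}2,\qquad D:=\diam\{\vfi\le2b/\delta\}<\infty,\qquad
A:=2b\,e^{CD^2}.
\end{equation}

\begin{theorem}\label{general}
Let $\kappa\ge0$, assume \eqref{Blip}--\eqref{Hmon}, and let $\vfi$ be a Lyapunov function. If
$m_0\in\cM(\R^{2d})$ satisfies $m_0(\R^{2d})=0$ and $\|m_0\|_{TV_\vfi}<\infty$, then the
solution of \eqref{FPk} satisfies, for all $t\ge0$,
\[
\|m(t)\|_{TV_\vfi}\le Ke^{-\omega t}\|m_0\|_{TV_\vfi},\qquad\text{where}\quad
\omega:=\frac{\delta}{1+A},\quad K:=2(1+b)(1+A).
\]
\end{theorem}

Theorem~\ref{main} is the case $\kappa=0$ and $m_0=m_{01}-m_{02}$. Note that $\omega$ and $K$
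depend on $\kappa$ and on the dimension only through $\lambda$, $b$ and $D$.

\begin{proof}[Proof of Theorem~\ref{general} (and of Theorem~\ref{main})]
Following \cite{HM}, we use the equivalent weight $\psi:=\vfi+A$, for which
$\vfi\le\psi\le(1+A)\vfi$. Fix $z,\tz\in\R^{2d}$, and put
$\nu:=P_1(z,\cdot)-P_1(\tz,\cdot)$ and $S:=\vfi(z)+\vfi(\tz)$. By \eqref{drift},
\[
\|\nu\|_{TV_\psi}\le(1-2\delta)S+2b+A\|\nu\|_{TV}.
\]
We claim that $2b+A\|\nu\|_{TV}\le\delta S+2A$. This is clear if $2b\le\delta S$. Otherwise
both points lie in $\{\vfi\le2b/\delta\}$, and Proposition~\ref{overlap} gives
$A\|\nu\|_{TV}\le A(2-e^{-CD^2})=2A-2b$. The claim is proved, and therefore
\begin{equation}\label{twopoint}
\|P_1(z,\cdot)-P_1(\tz,\cdot)\|_{TV_\psi}\le\psi(z)+\psi(\tz)-\delta S
\le(1-\omega)\,[\psi(z)+\psi(\tz)].
\end{equation}

Now let $\mu\ne0$ have total mass zero, so that $\mu^+$ and $\mu^-$ have the same mass
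$\sigma>0$. Then
\[
\mu P_1=\frac1\sigma\iint\big(P_1(z,\cdot)-P_1(\tz,\cdot)\big)\,d\mu^+(z)\,d\mu^-(\tz),
\]
and integrating \eqref{twopoint} we get
$\|\mu P_1\|_{TV_\psi}\le(1-\omega)\|\mu\|_{TV_\psi}$. The measure $\mu P_1$ again has mass
zero, so we can iterate. By Proposition~\ref{repr},
\[
\|m(n)\|_{TV_\vfi}\le\|m_0P_n\|_{TV_\psi}\le e^{-\omega n}(1+A)\|m_0\|_{TV_\vfi},
\qquad n=0,1,2,\dots
\]
For $n\le t<n+1$, \eqref{drift} gives $\|m(t)\|_{TV_\vfi}\le(1+b)\|m(n)\|_{TV_\vfi}$, while
$e^{-\omega n}\le2e^{-\omega t}$ because $\omega\le\frac12$. This proves the estimate.
\end{proof}

\subsection{An example}

Removing \eqref{extra} allows for Gaussian weights. Suppose, in addition to
\eqref{Blip}--\eqref{Hmon}, that $H(v,y)-v$ and $B(v,y)-(v+y)$ are bounded. The positive
definite form $Q:=|v|^2+v\cdot y+\frac32|y|^2$ satisfies
$(v+y)\cdot\nabla_vQ-v\cdot\nabla_yQ=|z|^2$, and hence $\cL[Q]=|z|^2+O(1+|z|)$. For
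$\vfi:=e^{\vep Q}$ with $\vep>0$ small,
\[
\frac{\cL[\vfi]}{\vfi}=\vep\,\cL[Q]-\vep^2\big(|\nabla_vQ|^2+\kappa|\nabla_yQ|^2\big)
\longrightarrow\infty\qquad\text{as }|z|\to\infty .
\]
So $\vfi$ is a Lyapunov function and Theorem~\ref{general} applies. On the other hand,
$\Delta_v\vfi/\vfi=2d\vep+\vep^2|2v+y|^2$ is unbounded, so the first condition in
\eqref{extra} fails.

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{repr}]
The curve $m_0P_t$ is continuous because $Z$ has continuous paths. It is a solution by It\^o's
formula for $\zeta(t,Z_t)$, integrated with respect to $m_0$.

Uniqueness follows from the usual duality argument. Let $m$ be a solution on $[0,T]$ with
$m_0=0$. By the uniform boundedness principle, $\Lambda:=\sup_{[0,T]}\|m(t)\|_{TV}$ is finite.
Let $L$ be the Lipschitz constant of the drift $F:=(-B,H)$, and let $F_\vep$ be a mollification
of $F$ at scale $\vep$. Then $|F-F_\vep|\le L\vep$, $|DF_\vep|\le L$, and the higher
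derivatives of $F_\vep$ are bounded. Denote by $\cL_\vep$ and $P^\vep_t$ the operator and the
semigroup with drift $F_\vep$.

Fix $t\in(0,T]$ and $f\in C_c^\infty(\R^{2d})$, and set $u(\tau,z):=P^\vep_{t-\tau}f(z)$. For
a smooth drift with bounded derivatives and a constant, possibly degenerate, diffusion matrix,
Kolmogorov's backward equation holds classically \cite[Chapter~5]{Fr}: we have
$u\in C^{1,2}([0,t]\times\R^{2d})$ and $\partial_\tau u=\cL_\vep[u]$. Clearly
$|u|\le\|f\|_\infty$. Gronwall's lemma, applied to two trajectories driven by the same noise,
gives $|\nabla u|\le e^{Lt}\|\nabla f\|_\infty$.

Let $\chi_n(z):=\chi(z/n)$, where $\chi\in C_c^\infty(\R^{2d})$ equals one on the unit ball. We
test the equation with $u\chi_n$, multiplied by a cut-off in time which increases to the
indicator of $[0,t)$. By the continuity of $m$,
\begin{align*}
\int f\chi_n\,dm(t)&=\int_0^t\!\!\int(\partial_\tau-\cL)[u\chi_n]\,dm(\tau)\,d\tau
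=\int_0^t\!\!\int\big(\chi_n\,(F-F_\vep)\cdot\nabla u+g_n\big)\,dm(\tau)\,d\tau,\\
g_n&:=-u\,\cL[\chi_n]+2\nabla_vu\cdot\nabla_v\chi_n+2\kappa\,\nabla_yu\cdot\nabla_y\chi_n .
\end{align*}
The functions $g_n$ vanish for $|z|<n$. They are bounded uniformly in $n\ge1$, since $F$ grows
at most linearly. By dominated convergence, as $n\to\infty$ we obtain
\[
\Big|\int f\,dm(t)\Big|\le L\vep\,e^{Lt}\,\|\nabla f\|_\infty\,t\,\Lambda .
\]
Since $\vep$ and $f$ are arbitrary, $m(t)=0$.
\end{proof}

\end{document}
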